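# A converse to the heredity of Shalika periods, and their classification for products of ladder representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matringe proved that if two representations of p-adic general linear groups have Shalika functionals, then so does their parabolically induced product. We prove a converse: if π₁×π₂ and π₁×π₁ are irreducible, and π₁ and π₁×π₂ have Shalika functionals, then so does π₂. We then determine which irreducible products of ladder representations have a Shalika functional. On this class, which contains all generic, all unitary and all unramified irreducible representations, we replace Matringe's sufficient condition by a necessary and sufficient one.

## 1. Introduction

Let F be a non-archimedean local field of characteristic zero, ψ a nontrivial character of F, $G_n=GL_n(F)$ and ν = |det|. Representations are smooth and complex. We write × for normalized parabolic induction and $r_{c,d}$ for the normalized Jacquet functor to $G_c\times G_d$. The Shalika subgroup and its character are
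$$S_{2m}=\left\{\begin{pmatrix}g&X\\0&g\end{pmatrix}: g\in G_m\right\},\qquad \Theta\begin{pmatrix}g&X\\0&g\end{pmatrix}=\psi(\operatorname{tr}g^{-1}X).$$
Put $\mathrm{Sh}(\pi)=\mathrm{Hom}_{S_{2m}}(\pi,\Theta)$, and call π *Shalika* if Sh(π) ≠ 0. By convention the trivial representation of $G_0$ is Shalika, and no representation of $G_n$ with n odd is.

### Known results

Matringe [M2] proved *heredity*: if π₁ and π₂ are Shalika, so is π₁×π₂. He deduced the classification of generic Shalika representations. Archimedean analogues are in [CJLT, Ge].

For non-generic representations, the following results are known.

- Gan and Takeda [GT] treated the Speh representations of $G_4$ built from discrete series of $G_2$.
- Harshitha and Venketasubramanian [HV] computed the twisted Jacquet module of π₁×π₂ and obtained an explicit family of non-generic Shalika representations.
- Yang [Y] classified the unitary representations with a *linear period*, that is, a nonzero $G_m\times G_m$-invariant functional. By Gan [Ga] and Fang–Sun–Xue [FSX], linear and Shalika periods exist simultaneously when L(s,π) has no pole at s = 1/2. In general they do not, as the trivial representation shows.

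For the analogous problem of Galois periods, Gurevich [Gu] treated ladder representations. Gurevich, Ma and Mitra [GMM, Prop. 7.3] treated products of mutually unlinked ones.

### New results

**Theorem A.** *Let π₁ and π₂ be irreducible representations such that π₁×π₂ and π₁×π₁ are irreducible. Suppose that π₁ is Shalika. Then π₁×π₂ is Shalika if and only if π₂ is Shalika.*

The hypothesis on π₁×π₁ holds, for instance, whenever π₁ is generic or unitary. The irreducibility of π₁×π₂ cannot be dropped (Example 7.2).

To state the classification, let ρ be unitary cuspidal and let a, b be real with $b-a\in\mathbb Z_{\ge0}$. The *segment* $[a,b]=[a,b]_\rho$ is the essentially square-integrable representation with cuspidal support $\nu^a\rho,\dots,\nu^b\rho$. We call a its *beginning* and b its *end*. The empty segment [b+1,b] is the trivial representation of $G_0$ and is omitted from multisets. We write L(𝔪) for the Langlands quotient attached to a multiset 𝔪 of segments.

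A *ladder* is a representation
$$L([a_1,b_1]_\rho,\dots,[a_t,b_t]_\rho),\qquad a_1>\dots>a_t,\quad b_1>\dots>b_t,\quad a_i-a_j\in\mathbb Z, \tag{1}$$
with nonempty segments. It is *proper* if t ≥ 1 and $a_i\le b_{i+1}+1$ for all i < t. An irreducible representation is *of ladder type* if it is a product of ladders. It is then a product of proper ladders, uniquely up to order (Lemma 7.1).

For a self-dual segment δ, put sgn δ = +1 if its Langlands parameter is orthogonal and sgn δ = −1 if it is symplectic. The ladder (1) is self-dual exactly when $\rho\simeq\rho^\vee$ and $a_i=-b_{t+1-i}$ for all i. For a self-dual proper ladder π, define
$$\operatorname{sgn}\pi=(-1)^{t-1+2b_1}\operatorname{sgn}\rho .$$
For t = 1 this agrees with the previous definition. We call π *orthogonal* if sgn π = +1 and *symplectic* if sgn π = −1. A multiset of proper ladders is *balanced* if it is stable under the contragredient and each orthogonal member has even multiplicity.

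**Theorem B.** *Let $\pi=\pi_1\times\dots\times\pi_k$ be irreducible, with each $\pi_i$ a proper ladder. Then π is Shalika if and only if the multiset $\{\pi_1,\dots,\pi_k\}$ is balanced.*

This gives an exact form of the heredity theorem.

**Theorem C.** *Let π₁ and π₂ be of ladder type, with π₁×π₂ irreducible. Then π₁×π₂ is Shalika if and only if*
$$\pi_1\simeq\sigma_1\times\tau,\qquad \pi_2\simeq\tau^\vee\times\sigma_2$$
*for some irreducible τ, σ₁, σ₂ (possibly representations of $G_0$) with σ₁ and σ₂ Shalika.*

For a unitary segment δ, let $u(\delta,k)=L(\nu^{(k-1)/2}\delta,\dots,\nu^{(1-k)/2}\delta)$ be the Speh representation. By Tadić [T], an irreducible unitary representation is a product of Speh representations, which we call its *Speh factors*, and of representations $\nu^s u(\delta,k)\times\nu^{-s}u(\delta,k)$ with 0 < s < 1/2.

**Corollary D.**

1. *An irreducible unitary representation is Shalika if and only if it is self-dual and each Speh factor u(δ,k) with δ orthogonal has even multiplicity.*
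2. *An irreducible unitary representation with a linear period is Shalika if and only if, for every j ≥ 1, the trivial character of $G_{2j}$ has even multiplicity among its Speh factors.*
3. *An irreducible unramified representation is Shalika if and only if it is of the form $\tau\times\tau^\vee$.*

Matringe's generic classification is the case of Theorem B in which every ladder is a segment. The Shalika representations found in [HV] are particular symplectic ladders. We do not classify Shalika representations outside ladder type.

The orbit computation in §3 is a variant of that in [HV], and §5 follows the strategy of [Gu] and [Y]. The main new arguments are in §4 and §6. In §4 we compare the supports of two functionals on π₁×π₂×π₁; the use of a triple product is inspired by [KKKO]. In §6 we show that an irreducible product of distinct orthogonal ladders is never Shalika.

## 2. Results used

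**(F1)** [JR] If π is irreducible, then dim Sh(π) ≤ 1. If π is moreover Shalika, then it has a linear period and is self-dual.

**(F2)** [JNQ, M1, H] A segment is Shalika if and only if it has a linear period, if and only if it is self-dual and symplectic.

**(F3)** [Y, Thm. 1.1] Let δ be a unitary segment of $G_d$ with d > 1, and let dk be even. Then u(δ,k) has a linear period if and only if d is even and δ has one.

**(F4)** [BZ, Z] The standard module M(𝔪) is the product of the segments [a,b] of 𝔪, ordered by nonincreasing b or, equivalently, by nonincreasing a+b. Its unique irreducible quotient L(𝔪) determines 𝔪, and $L(\mathfrak m)^\vee=L(\mathfrak m^\vee)$. The Grothendieck ring of all the $G_n$ is the polynomial ring over ℤ in the nonempty segments.

For irreducible ξ and $\alpha_i$, the representation ξ is a quotient of $\alpha_1\times\dots\times\alpha_k$ if and only if it embeds in $\alpha_k\times\dots\times\alpha_1$. An irreducible product does not depend on the order of its factors.

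**(F5)** [KL] For the ladder π in (1), the direct sum of all the $r_{c,d}(\pi)$ is
$$\bigoplus L([x_1+1,b_1],\dots,[x_t+1,b_t])\otimes L([a_1,x_1],\dots,[a_t,x_t]).$$
The sum is over $x_1>\dots>x_t$ with $x_i\in a_i+\mathbb Z$ and $a_i-1\le x_i\le b_i$.

We call such a summand α⊗β a *cut* of π, and α a *left factor* of π. By transitivity of Jacquet functors, a left factor of a left factor is a left factor. By the geometric lemma [BZ], a Jacquet module $r_{c,d}$ of a product of ladders $\pi_1\times\dots\times\pi_k$ is filtered by representations $(\alpha_1\times\dots\times\alpha_k)\otimes(\beta_1\times\dots\times\beta_k)$, where $\alpha_j\otimes\beta_j$ is a cut of $\pi_j$.

**(F6)** [LM1] Every ladder is a product of proper ladders. Let π = L(𝔪) in (1) be proper. For 1 ≤ i < t, form $\mathfrak m_i$ by replacing the i-th and (i+1)-st segments with $[a_{i+1},b_i]$ and $[a_i,b_{i+1}]$. The kernel of M(𝔪) → π is a sum of subrepresentations isomorphic to the $M(\mathfrak m_i)$. In the Grothendieck ring,
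$$\pi=\det([a_i,b_j])_{i,j},$$
where [a,b] = 1 for a = b+1 and [a,b] = 0 for a > b+1.

**(F7)** [KKKO; LM3, §2] If π×π and σ are irreducible, then the socle of π×σ is irreducible and occurs once in its composition series. If π is a ladder, then π×π is irreducible [LM2, LM3].

We record a consequence of (F7):

(∗) *If π×π and σ are irreducible and π×σ ≃ σ×π, then π×σ is irreducible.*

Indeed, by (F4) the socle is also a quotient. Having multiplicity one, it is a direct summand, so it is everything.

If a product of ladders is irreducible, its factors commute pairwise. By (∗) and induction, any product of these factors, with repetitions allowed, is irreducible. In particular, **π×π is irreducible for every π of ladder type.**

## 3. The Shalika subgroup acting on a Grassmannian

For a smooth representation E of $S=S_{2m}$, put $H_i(E)=H_i(S,E\otimes\Theta^{-1})$. Homology means the derived functors of coinvariants on smooth representations. Thus Sh(π) is the dual of H₀(π).

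For an algebraic subgroup H, let $\delta_H(h)=|\det \mathrm{Ad}(h)|_{\operatorname{Lie}H}|$. We use three standard facts.

- Shapiro's lemma gives $H_i(S,\operatorname{ind}_H^S E)=H_i(H,E\otimes\delta_H^{-1})$ for unnormalized compact induction, since S is unimodular.
- If K is a normal unipotent subgroup of H, then $H_i(H,E)=H_i(H/K,E_K)$.
- Central elements of a group act trivially on its homology.

Write $V=F^{2m}=W\oplus W$. The element (g,X) of S acts by (u,w) ↦ (gu+Xw, gw). So S is the centralizer of the operator ε(u,w) = (w,0).

Let $\pi_i$ be a smooth representation of $G_{n_i}$, with n₁+n₂ = 2m. Then π₁×π₂ is the space of sections of an equivariant sheaf on the Grassmannian of n₁-dimensional subspaces U ⊂ V. The fibre at U is $\pi_1\otimes\pi_2\otimes\delta_{P_U}^{1/2}$, on which the stabilizer $P_U$ acts through GL(U)×GL(V/U). For a locally closed S-stable set Y, let $I_Y$ be the space of compactly supported sections over Y.

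Put A = {u : (u,0) ∈ U}, and let B be the projection of U to the second copy of W. The elements (1,X) act transitively on the subspaces with given (A,B). Hence each S-orbit contains a subspace A⊕B, and the orbit is determined by the dimensions of A, B and A∩B. There are finitely many orbits O, and π₁×π₂ has a filtration whose graded pieces are the $I_O$.

The orbits with A ⊂ B correspond to the solutions of
$$n_1=2p+c,\qquad n_2=c+2q,\qquad p,c,q\ge0,$$
where p = dim A and c = dim B/A. Denote such an orbit by $O_c$.

**Proposition 3.1.** *If O is not one of the $O_c$, then $H_i(I_O)=0$ for all i. Moreover,*
$$H_i(I_{O_c})\simeq H_i\bigl(S_{2p}\times G_c\times S_{2q},\ r_{2p,c}(\pi_1)\otimes r_{c,2q}(\pi_2)\otimes(\Theta^{-1}\boxtimes1\boxtimes\Theta^{-1})\bigr),$$
*with $G_c$ acting diagonally. The isomorphism is functorial in the inducing representation.*

*Proof.* Apply Shapiro's lemma at U = A⊕B, whose stabilizer is
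$$S_U=\{(g,X): gA=A,\ gB=B,\ XB\subset A\}.$$
The elements (1,X) with XB = 0 and XW ⊂ A form a normal unipotent subgroup of $S_U$. They act trivially on U and on V/U, hence on the fibre. If A ⊄ B, some such X has nonzero trace. Then Θ is nontrivial on this subgroup, and all the homology vanishes.

Suppose A ⊂ B. Write B = A⊕C and W = A⊕C⊕D, with blocks of sizes p, c, q. Then (g,X) lies in $S_U$ exactly when g and X are block upper triangular and $X_{22}=0$. Its actions on U and on V/U are respectively
$$\begin{pmatrix}g_{11}&X_{11}&X_{12}\\&g_{11}&g_{12}\\&&g_{22}\end{pmatrix},\qquad \begin{pmatrix}g_{22}&g_{23}&X_{23}\\&g_{33}&X_{33}\\&&g_{33}\end{pmatrix}.$$
This gives a surjection $S_U\to S_{2p}\times G_c\times S_{2q}$, and Θ is the pullback of Θ⊠1⊠Θ. The kernel is unipotent. It maps onto the product of the unipotent radicals of types (2p,c) and (c,2q).

It remains to compare modulus characters. With $d_i=|\det g_{ii}|$, we have
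$$\delta_{S_U}=\bigl(d_1^{\,c+q}d_2^{\,q-p}d_3^{-p-c}\bigr)^2,\qquad \delta_{P_U}^{1/2}=d_1^{\,c+2q}d_2^{\,q-p}d_3^{-2p-c}.$$
Thus $\delta_{P_U}^{1/2}\delta_{S_U}^{-1}=(d_1^{\,c}d_2^{-p})^{-1}(d_2^{\,q}d_3^{-c})^{-1}$. This is exactly the normalizing character of the two Jacquet functors. ∎

Taking i = 0 and using (F5) gives the following.

**Corollary 3.2.** *Let $\pi_1,\dots,\pi_k$ be ladders whose product, not necessarily irreducible, is Shalika. Then there are a cut σ⊗τ of π₁ and cuts $\alpha_j\otimes\beta_j$ of $\pi_j$, for j ≥ 2, such that:*

- *σ and $\beta_2\times\dots\times\beta_k$ are Shalika;*
- *$\tau^\vee$ is a quotient of $\alpha_2\times\dots\times\alpha_k$.*

A functional on sections is *supported on* a closed set if it factors through restriction to that set. Consider the closed set
$$Z=\{U:\varepsilon U\subset U\}=\{U:B\subset A\}.$$

**Corollary 3.3.** *Let n₁ and n₂ be even. The space of Shalika functionals on π₁×π₂ supported on Z is isomorphic to the dual of H₀(π₁)⊗H₀(π₂).*

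*Proof.* The orbit O₀ is open in Z, and no other $O_c$ lies in Z. By Proposition 3.1 and the long exact sequence,
$$H_0(I_Z)\simeq H_0(I_{O_0})\simeq H_0(\pi_1)\otimes H_0(\pi_2).\qquad ∎$$

For $\lambda_i\in\mathrm{Sh}(\pi_i)$, let λ₁⋆λ₂ be the functional corresponding to λ₁⊗λ₂. It is supported on Z, and on $I_{O_0}$ it is obtained from λ₁⊗λ₂ by Frobenius reciprocity. It is nonzero if λ₁ and λ₂ are. This recovers Matringe's theorem, together with the information on supports that we need.

## 4. Proof of Theorem A

View a triple product π₁×π₂×π₃ as a space of sections over the variety of flags U ⊂ U′ ⊂ V, where dim U = n₁ and dim U′ = n₁+n₂.

**Lemma 4.1.** *Let n₁, n₂, n₃ be even, let Λ ∈ Sh(π₁×π₂), and let 0 ≠ λ ∈ Sh(π₃). If Λ⋆λ is supported on {(U,U′) : εU ⊂ U}, then Λ is supported on Z.*

*Proof.* Let E ⊂ π₁×π₂ be the space of sections vanishing on Z. It is stable under $S_{n_1+n_2}$. We must show that Λ vanishes on E.

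Write Z′ and O₀′ for the analogues of Z and O₀ in the Grassmannian of subspaces U′. The set
$$T=\{(U,U'):\varepsilon U\not\subset U,\ U'\in O_0'\}$$
is closed in the open set
$$\Omega=\{(U,U'):\varepsilon U\not\subset U,\ U'\notin Z'\setminus O_0'\}.$$

At the base point U′ = A⊕A of O₀′, the operator ε restricts to the corresponding operator for $G_{n_1+n_2}$. Hence the compactly supported sections over T form the subspace
$$I_T=\operatorname{ind}_{S_{U'}}^{S}\bigl(E\otimes\pi_3\otimes\delta_{P_{U'}}^{1/2}\bigr)\subset I_{O_0'} .$$

Let $f\in I_T$. Extend f to a compactly supported section over Ω, and then by zero to the whole flag variety. The extension $\tilde f$ vanishes wherever εU ⊂ U, so $(\Lambda\star\lambda)(\tilde f)=0$ by hypothesis. The restriction of $\tilde f$ over Z′ is f. Therefore the functional that Λ⋆λ induces on $I_{O_0'}$ vanishes on $I_T$.

By functoriality of Frobenius reciprocity, its restriction to $I_T$ corresponds to $\Lambda|_E\otimes\lambda$. Since λ ≠ 0, we get $\Lambda|_E=0$. ∎

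*Proof of Theorem A.* One direction is heredity. For the other, suppose that π₁ and π₁×π₂ are Shalika. Then n₁ and n₂ are even. Since π₁×π₂ ≃ π₂×π₁, we can choose nonzero functionals
$$\lambda\in\mathrm{Sh}(\pi_1),\qquad \Lambda\in\mathrm{Sh}(\pi_1\times\pi_2),\qquad \Lambda'\in\mathrm{Sh}(\pi_2\times\pi_1).$$

The representation π₁ commutes with the irreducible representation π₂×π₁. So π₁×π₂×π₁ is irreducible by (∗). It carries the two nonzero Shalika functionals Λ⋆λ and λ⋆Λ′, which are proportional by (F1).

By construction λ⋆Λ′ is supported on {εU ⊂ U}. Hence so is Λ⋆λ. By Lemma 4.1, Λ is supported on Z. Corollary 3.3 now gives H₀(π₂) ≠ 0. ∎

## 5. Standard modules and single ladders

**Lemma 5.1.** *If τ is irreducible and σ is Shalika of finite length, then $\tau\times\sigma\times\tau^\vee$ is Shalika. In particular, $\tau\times\tau^\vee$ is Shalika.*

*Proof.* Let $R=\mathbb C[z,z^{-1}]$, and let χ be the $R^\times$-valued character $g\mapsto z^{\operatorname{val}\det g}$. Form the family
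$$I=\tau\chi\times(\sigma\times\tau^\vee\chi^{-1})$$
over R. Then $I/(z-1)I=\tau\times\sigma\times\tau^\vee$. Proposition 3.1 applies to I, with tensor products over R.

Call an R-module *negligible* if a single nonzero element of R kills it. Suppose that a central element of a group acts on a coefficient module as $z^jT$, where j ≠ 0 and P(T) = 0 for a nonzero complex polynomial P. Central elements act trivially on homology, so $P(z^{-j})$ kills all the homology groups. They are therefore negligible.

For an orbit $O_c$ with p > 0, apply this to a uniformizer in the centre of $S_{2p}$. Here j = 2p, and P exists because $r_{2p,c}(\tau)$ has finite length. So this orbit has negligible homology.

For the orbit with p = 0, τ is a representation of $G_c$ and σ is one of $G_{2q}$. The geometric lemma filters $r_{c,2q}(\sigma\times\tau^\vee\chi^{-1})$ by pieces induced from
$$r_{j,2q-j}(\sigma)\otimes r_{c-j,j}(\tau^\vee\chi^{-1}).$$
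On the tensor product of τχ with the j-th piece, a central uniformizer of $G_c$ acts as $z^jT$, with T as above. So the pieces with j > 0 have negligible homology. The piece with j = 0 is $\tau^\vee\chi^{-1}\otimes\sigma$, and it contributes $R\otimes H_0(\sigma)$ in degree zero.

By the long exact sequences, H₀(I) and $R\otimes H_0(\sigma)$ are connected by a chain of maps with negligible kernels and cokernels. The functor $\mathrm{Hom}_R(-,R)\otimes_R\mathbb C(z)$ turns such maps into isomorphisms. Hence there is a nonzero R-linear map H₀(I) → R. Its image is a nonzero ideal, so H₀(I) has a quotient isomorphic to R. Therefore
$$H_0(\tau\times\sigma\times\tau^\vee)=H_0(I)/(z-1)H_0(I)\neq0.\qquad ∎$$

Segments are proper ladders, so it makes sense to call a multiset of segments balanced.

**Proposition 5.2.** *M(𝔪) is Shalika if and only if 𝔪 is balanced.*

*Proof.* Suppose 𝔪 is balanced. Ordering by nonincreasing a+b, we can write
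$$M(\mathfrak m)=\Delta_1\times\dots\times\Delta_r\times\sigma\times\Delta_r^\vee\times\dots\times\Delta_1^\vee,$$
where σ is a product of symplectic segments. This is Shalika by (F2), heredity and Lemma 5.1.

For the converse we use induction on the number t of segments. Write $\Delta_j=[a_j,b_j]_{\rho_j}$ with $b_1\ge\dots\ge b_t$. Some irreducible subquotient of M(𝔪) is Shalika, so the cuspidal support is self-dual by (F1). In particular $a_j\ge-b_1$ for all j. Apply Corollary 3.2 to $\Delta_1\times\dots\times\Delta_t$.

Suppose σ is a nonempty segment. It is self-dual with end b₁, so it begins at −b₁ and equals Δ₁. Then Δ₁ is symplectic and M(𝔪−Δ₁) is Shalika.

Otherwise τ = Δ₁. The product $\alpha_2\times\dots\times\alpha_t$ is a standard module, because its ends are nonincreasing. It has the segment $\Delta_1^\vee$ as a quotient. So exactly one $\alpha_j$ is nonempty, and $\alpha_j=\Delta_1^\vee$. This segment begins at −b₁, so $\alpha_j=\Delta_j$. Hence $M(\mathfrak m-\Delta_1-\Delta_1^\vee)$ is Shalika.

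In both cases the induction hypothesis shows that 𝔪 is balanced. ∎

For self-dual $\delta=[-b,b]_\rho$, the Speh representation u(δ,k) is a proper ladder with t = k and 2b₁ = 2b+k−1. Hence
$$\operatorname{sgn}u(\delta,k)=\operatorname{sgn}\delta. \tag{2}$$

**Proposition 5.3.** *A self-dual proper ladder is Shalika if and only if it is symplectic.*

*Proof.* Write π = L(𝔪) as in (1), with $\Delta_i=[a_i,b_i]$. If t is odd, the only self-dual segment of 𝔪 is the middle one, and its sign is sgn π. If t = 2r, then 𝔪 has no self-dual segment, and $[a_{r+1},b_r]=[-b_r,b_r]$ has sign −sgn π.

**Symplectic case.** Here 𝔪 is balanced, so M(𝔪) is Shalika. The multisets $\mathfrak m_i$ of (F6) are distinct, and $\mathfrak m_i^\vee=\mathfrak m_{t-i}$. So $\mathfrak m_i$ is self-dual only if t = 2i. In that case it contains the orthogonal segment $[-b_i,b_i]$ exactly once. By Proposition 5.2, no $M(\mathfrak m_i)$ is Shalika. Hence every Shalika functional on M(𝔪) factors through π.

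**Orthogonal case.** If t is odd, then 𝔪 is not balanced, so neither M(𝔪) nor π is Shalika. Let t be even, and suppose that π is Shalika. We reduce to a Speh representation in two steps.

First suppose t ≥ 4. Then π is a quotient of $\Delta_1\times\pi'\times\Delta_t$, where $\pi'=L(\Delta_2,\dots,\Delta_{t-1})$ is again an orthogonal proper ladder. Apply Corollary 3.2 to this product. Since a₁ > −b₁, no nonempty left factor of Δ₁ is self-dual. So τ = Δ₁ and $\tau^\vee=\Delta_t$.

Every nonempty left factor of π′ has some $\nu^{b_j}\rho$ with j < t in its cuspidal support, whereas $\Delta_t$ has none. So α₂ is empty and $\alpha_3=\Delta_t$. It follows that π′ is Shalika. We may therefore assume t = 2.

Now π = L([a,b],[−b,−a]) with a ≤ 1−a ≤ b. Suppose b > 1−a. Then π′ = L([a,b−1],[1−b,−a]) is an orthogonal proper ladder. Two applications of (F5) and Frobenius reciprocity give
$$\pi\hookrightarrow\nu^b\rho\times\pi'\times\nu^{-b}\rho.$$
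Taking contragredients, π is a quotient of $\nu^{-b}\rho\times\pi'\times\nu^b\rho$. The representation $\nu^{-b}\rho$ is not self-dual, and $\nu^b\rho$ is not in the cuspidal support of π′. So Corollary 3.2 again shows that π′ is Shalika.

We may therefore assume b = 1−a. Then π = u(δ,2), and δ is orthogonal by (2). If δ is a representation of $G_d$ with d > 1, this contradicts (F1)–(F3). If d = 1, then π is a character of $G_2$. It is trivial on unipotent elements, so it is not Shalika. ∎

## 6. Products of distinct orthogonal ladders

For a ladder π attached to ρ, let supp π be the set of y such that $\nu^y\rho$ lies in its cuspidal support. Let $E(\pi)=\{b_1,\dots,b_t\}$ be its set of ends.

**Lemma 6.1.** *Let α be a left factor of a ladder π.*

- (a) *If y ∈ supp α, then y ∈ E(α) if and only if y ∈ E(π).*
- (b) *If y ∈ supp α and y+1 ∉ supp α, then y ∈ E(π).*
- (c) *If y+1 ∈ supp α and y ∈ E(π), then y ∈ supp α.*

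*Proof.* We have E(α) ⊂ E(π). This gives (b) and one direction of (a).

Use the notation of (F5), and let $y=b_i$. If y lies in $[x_h+1,b_h]$, then h ≤ i and $x_i\le x_h<y$. If y+1 lies in $[x_h+1,b_h]$, then h < i and $x_i<x_h\le y$. In both cases $[x_i+1,b_i]$ is nonempty, so y ∈ E(α). This gives (c) and the rest of (a). ∎

**Lemma 6.2.** *Let ξ be a ladder with multiplicity-free cuspidal support. Suppose that ξ is a quotient of a product $\alpha_2\times\dots\times\alpha_k$ of possibly empty ladders. Let $y\in\operatorname{supp}\alpha_i$ and $y+1\in\operatorname{supp}\alpha_j$.*

- (a) *If i = j, then y ∈ E(ξ) if and only if $y\in E(\alpha_j)$.*
- (b) *If i ≠ j, then y ∈ E(ξ) if and only if i > j.*

*Proof.* A *word* of a ladder with multiplicity-free support is an ordering of that support which occurs in its cuspidal Jacquet module. Every initial part of a word is the support of a left factor. Suppose y and y+1 both lie in the support. By Lemma 6.1(b) and (c), y precedes y+1 in any given word if and only if y is an end of the ladder.

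By (F4), ξ embeds in $\alpha_k\times\dots\times\alpha_2$. By Frobenius reciprocity, some word of ξ is a concatenation of words of $\alpha_k,\dots,\alpha_2$, in that order. Both claims follow. ∎

**Proposition 6.3.** *Let $\pi_1,\dots,\pi_k$, with k ≥ 1, be pairwise non-isomorphic orthogonal proper ladders whose product is irreducible. Then the product is not Shalika.*

*Proof.* **Step 1: ordering the factors.** Since the product is irreducible, we may order the factors as we please.

Choose $\nu^e\rho$ in the cuspidal support, with ρ unitary and e maximal. List first the factors $\pi_1,\dots,\pi_l$ whose cuspidal support contains $\nu^e\rho$. For j ≤ l, put $E_j=E(\pi_j)$. This is a subset of {−e, −e+1, …, e} containing e. A self-dual ladder attached to ρ is determined by its ends, so the sets $E_j$ are distinct.

Choose π₁ among these l factors so that $\sum_{y\in E_1}2^y$ is minimal. For 2 ≤ j ≤ l, let $s_j$ be the largest element of the symmetric difference of E₁ and $E_j$. Then
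$$s_j\in E_j\setminus E_1,\qquad\text{and } E_j \text{ and } E_1\text{ agree above }s_j. \tag{3}$$
Order $\pi_2,\dots,\pi_l$ so that $s_2\le\dots\le s_l$.

Suppose that the product is Shalika, and apply Corollary 3.2. Write π₁ as in (1), so that b₁ = e. Let $x_1>\dots>x_t$ define the resulting cut σ⊗τ.

**Step 2: the shape of the cut.** We claim that
$$x_1=e,\qquad x_i\ge a_{i-1}-1\quad(2\le i\le t). \tag{4}$$

The ladder σ is Shalika, hence self-dual. Its ends are among the $b_h$, so its beginnings are among the $a_h$. Thus, whenever $x_i<b_i$, we have $x_i+1=a_h$ for some h ≤ i. Call the index i *full* if $x_i+1=a_i$.

Suppose i < t is full. Then $x_{i+1}<a_i-1\le b_{i+1}$, by properness. So $x_{i+1}+1=a_h$ for some h ≤ i+1 with $a_h<a_i$. Hence i+1 is full.

Consequently, if any index is full, then t is full. In that case σ contains $[a_t,b_t]$, and so also its dual $[a_1,b_1]$. Then 1 is full, so every index is full and σ = π₁. This contradicts Proposition 5.3.

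So no index is full. This forces x₁ = b₁. For i ≥ 2, either $x_i=b_i\ge a_{i-1}-1$, or $x_i+1=a_h$ with h < i. This proves (4).

By (4), all t segments $[a_i,x_i]$ of τ are nonempty. Since $a_i=-b_{t+1-i}$, we obtain
$$\tau^\vee=L([a_1',b_1],\dots,[a_t',b_t]),\qquad a_t'=-e,\qquad a_i'\le b_{i+1}+1\quad(i<t).$$
By (F5), $\tau^\vee$ has the left factor
$$\xi=L([b_2+1,b_1],\dots,[b_t+1,b_{t-1}],[-e,b_t]).$$
The support of ξ is {−e, …, e}, with each element occurring once, and E(ξ) = E₁.

By Corollary 3.2, $\tau^\vee$ is a quotient of a product of left factors of $\pi_2,\dots,\pi_k$, in this order. Apply the Jacquet functor to this surjection and use (F5). We find left factors $\alpha_j$ of $\pi_j$ such that ξ is a quotient of $\alpha_2\times\dots\times\alpha_k$. The supports of these $\alpha_j$ partition {−e, …, e}.

**Step 3: the contradiction.** Let j ≥ 2 be the index with $e\in\operatorname{supp}\alpha_j$. Then j ≤ l. Let f be minimal such that f, f+1, …, e all lie in $\operatorname{supp}\alpha_j$.

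Both E₁ and $E_j$ contain e. By Lemmas 6.2(a) and 6.1(a), they also agree on {f, …, e−1}. So $s_j\le f-1$. Since $f-1\notin\operatorname{supp}\alpha_j$, Lemma 6.1(c) gives $f-1\notin E_j$. By (3), it follows that
$$-e\le s_j<f-1\qquad\text{and}\qquad f-1\notin E_1 .$$

In particular, f−1 lies in $\operatorname{supp}\alpha_i$ for some i ≠ j. Since f−1 ∉ E(ξ), Lemma 6.2(b) gives i < j. So 2 ≤ i ≤ l and $s_i\le s_j<f-1$.

Since $f\notin\operatorname{supp}\alpha_i$, Lemma 6.1(b) gives $f-1\in E_i$. But $E_i$ and E₁ agree above $s_i$, so f−1 ∈ E₁. This is a contradiction. ∎

## 7. The classification

**Lemma 7.1.** *A proper ladder is an irreducible element of the Grothendieck ring. Consequently, a product of proper ladders determines the multiset of its factors.*

*Proof.* Consider the determinant in (F6). Its entries are 0, 1, or pairwise distinct variables, and each row has at most one entry 1. So distinct permutations with nonzero terms give distinct monomials, and nothing cancels. The entries in positions (i,i) and (i+1,i) are variables. They all occur in the determinant, because the entries (i,i+1) are nonzero by properness.

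Suppose the determinant equals PQ. It has degree at most one in each variable, so P and Q involve disjoint sets of variables. Two variables in the same row or column never occur in the same monomial. So if both occur in the determinant, they belong to the same factor.

The chain (1,1), (2,1), (2,2), (3,2), … now puts all the diagonal variables in one factor. Every other variable that occurs shares a row with a diagonal one. So the other factor is a constant, necessarily ±1.

The last assertion follows from unique factorization in a polynomial ring over ℤ. ∎

*Proof of Theorem B.* Suppose the multiset is balanced. After reordering, π is a product of symplectic proper ladders and of representations $\tau\times\tau^\vee$. It is Shalika by Proposition 5.3, Lemma 5.1 and heredity.

Conversely, suppose π is Shalika. It is self-dual by (F1), so its multiset of factors is stable under the contragredient by Lemma 7.1. Write π = π′×π″, where π″ is the product of one copy of each orthogonal factor of odd multiplicity.

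The factors of π′ form a balanced multiset, so π′ is Shalika. Also π′×π′ is irreducible, because π′ is of ladder type. By Theorem A, π″ is Shalika. By Proposition 6.3, π″ has no factors. So the multiset is balanced. ∎

*Proof of Theorem C.* The condition is sufficient by Lemma 5.1 and heredity.

Conversely, suppose π₁×π₂ is Shalika. Let $\mathcal A_i$ be the multiset of proper ladder factors of $\pi_i$. By Theorem B, $\mathcal A_1+\mathcal A_2$ is balanced. Note that removing a balanced submultiset from a balanced multiset leaves a balanced multiset.

Write $\mathcal A_1=\mathcal B_1+\mathcal T$, where $\mathcal B_1$ is a maximal balanced submultiset. Then $\mathcal T$ contains no symplectic ladder, no repeated orthogonal ladder, and no pair of distinct mutually dual ladders. Since $\mathcal T+\mathcal A_2$ is balanced, $\mathcal A_2$ must contain $\mathcal T^\vee$. The remainder $\mathcal B_2=\mathcal A_2-\mathcal T^\vee$ is balanced.

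Take σ₁, τ, σ₂ to be the products over $\mathcal B_1$, $\mathcal T$, $\mathcal B_2$. By Theorem B, σ₁ and σ₂ are Shalika. ∎

*Proof of Corollary D.* (1) The representations $\nu^{\pm s}u(\delta,k)$ with 0 < s < 1/2 are proper ladders and are not self-dual. So the statement follows from Theorem B, Lemma 7.1 and (2).

(2) Let π be unitary with a linear period. By [Y, Thm. 1.2], π is self-dual, and its Speh factors can be grouped into dual pairs and single factors having linear periods. By (F2) and (F3), the only orthogonal Speh representations with linear periods are the trivial characters of the groups $G_{2j}$. All other orthogonal Speh factors therefore have even multiplicity. Now apply (1).

(3) An irreducible unramified representation is a product of unramified characters of general linear groups [Z]. These characters are proper ladders, and the self-dual ones are orthogonal by (2). So the multiset of factors is balanced exactly when it has the form $\mathcal T+\mathcal T^\vee$. Theorem B gives necessity, and Lemma 5.1 gives sufficiency. ∎

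**Example 7.2.** Theorem A fails without the irreducibility of π₁×π₂. Let π₁ = ρ be a symplectic cuspidal representation. It is Shalika, and ρ×ρ is irreducible. Put
$$\pi_2=L([1,2]_\rho,[-1,1]_\rho,[-2,0]_\rho),\qquad \pi=L([0,2]_\rho,[-1,1]_\rho,[-2,0]_\rho).$$
The ladder π is symplectic, hence Shalika. Its cut at (x₁,x₂,x₃) = (0,−2,−3) is π₂⊗ρ. So π embeds in π₂×ρ and is a quotient of ρ×π₂. Thus π₁×π₂ is Shalika. But π₂ is not self-dual, so it is not Shalika.
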